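\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 2.4cm]{geometry}
\usepackage[colorlinks, linkcolor = blue, urlcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Fock modules for truncated current Lie algebras]{Fock Modules and Composition Multiplicities for Truncated Current Lie Algebras}
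\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaffe and Topley expressed the composition multiplicities of Verma modules for a truncated current Lie algebra $\g_n$ in terms of those for $\fl_{n-1}$, where $\fl$ is a Levi subalgebra of $\g$. We give a short, self-contained proof. Every simple highest weight $\g_n$-module is realised as the tensor product of a Fock space and a simple $\fl_{n-1}$-module, and simplicity is checked by comparing degrees. The argument treats all Levi subalgebras at once, and it needs neither the centre of the enveloping algebra nor twisting functors. We also correct two slips in the original formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. The \emph{truncated current Lie algebras} $\g_n := \g \otimes \C[t]/(t^{n+1})$ first attracted attention through their invariant theory, which was worked out by Takiff \cite{T} for $n=1$ and by Ra\"is--Tauvel \cite{RT} in general. They inherit a triangular decomposition from $\g$, and Wilson \cite{W} developed the resulting highest weight theory. Mazorchuk--S\"oderberg \cite{MS} studied category $\mathcal{O}$ for $\g = \fsl_2$ and $n=1$. The composition multiplicities of Verma modules were then determined by Chaffe \cite{Ch} for $n=1$, and by Chaffe--Topley \cite{CT} for all $n$.

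More recent work has examined the modules induced from characters of parabolic subalgebras of $\g_n$. Criteria for their simplicity appear in \cite{CFRW, CRY, CHZ}, and Chen--Huang--Zhou \cite{CHZ} use Shapovalov determinants to obtain the characters of almost all simple highest weight modules. As far as we know, \cite{CT} contains the only previous proof of the multiplicity formula for arbitrary $n$ and arbitrary highest weights. The purpose of this paper is to give a much shorter one.

Fix $n>0$, a Cartan subalgebra $\h$ and positive roots $\Phi^+$. A weight $\lambda \in \h_n^*$ is a tuple $(\lambda_0,\dots,\lambda_n)$ of elements of $\h^*$, and it determines a Verma module $M_\lambda$ with simple quotient $L_\lambda$. We put $\bar\lambda := (\lambda_0,\dots,\lambda_{n-1})$ and $\lambda_{\ge 1} := (\lambda_1,\dots,\lambda_n)$. Adding an element of $\h^*$ to such a weight means adding it to the zeroth entry.

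Let $\fl := \g^{\lambda_n}$ be the centraliser of $\lambda_n$. This is a Levi subalgebra containing $\h$, with positive roots $\Phi^+_\fl \subseteq \Phi^+$ and Kostant partition function $p_\fl$. Choose \emph{any} parabolic subalgebra $\p = \fl \oplus \fr$ with Levi factor $\fl$; it need not contain the positive root spaces. Let $\Psi$ be the set of roots of the nilradical $\fr$, and set
\begin{equation}
\label{e:sigma}
\sigma := (n+1) \sum_{\beta \in \Phi^+ \cap (-\Psi)} \beta .
\end{equation}
The main result is the following form of \cite[Theorem~1.1]{CT}.

\begin{theorem}
\label{T:main}
Let $n>0$ and $\lambda, \nu \in \h_n^*$. Then $[M_\lambda : L_\nu] = 0$ unless $\lambda_{\ge 1} = \nu_{\ge 1}$, in which case
\begin{equation}
\label{e:main}
[M_\lambda : L_\nu] = \sum_{\gamma \in \Z_{\ge 0}\Phi_\fl^+} p_\fl(\gamma)\, \big[M_{\bar\lambda + \sigma - \gamma}(\fl_{n-1}) : L_{\bar\nu + \sigma}(\fl_{n-1})\big].
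\end{equation}
\end{theorem}

In \cite[Corollary~6.8]{CT} the formula is written using a Weyl group element which makes $\fl$ standard. We recover both equalities of that statement in Corollary~\ref{C:weyl}, by making a particular choice of $\p$. The formula printed there needs two small corrections, which are explained in Remark~\ref{R:corrections}.

The proof in \cite{CT} rests on two equivalences between blocks of category $\mathcal{O}$. One is parabolic induction, which applies when $\fl$ is standard and is analysed using the Ra\"is--Tauvel generators of the centre of $U(\g_n)$. The other is built from twisting functors and reduces the general case to the standard one. We neither use nor reprove these equivalences. Our inputs are the PBW theorem, elementary facts about root systems, the big cell of $G$ and the derivative of the exponential map.

In Section~\ref{S:prelims} we fix notation and define the multiplicities. Section~\ref{S:fock} contains the heart of the argument, which gives the following character formula.

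\begin{theorem}
\label{T:character}
For $n>0$ and every $\lambda \in \h_n^*$ we have
\[
\ch L_\lambda = K \cdot \ch L_{\bar\lambda + \sigma}(\fl_{n-1}), \qquad \text{where } K := e^{-\sigma} \prod_{\beta \in \Phi^+ \setminus \Phi_\fl^+} (1 - e^{-\beta})^{-(n+1)}.
\]
\end{theorem}

To prove it we map $\g_n$ to $D \otimes U(\fl_n)$, where $D$ is a Weyl algebra, and let $\g_n$ act on the tensor product of a Fock space for $D$ with a simple $\fl_n$-module. For a suitable grading, the leading terms of the operators from $\g_n$ generate the whole action of $D \otimes U(\fl_n)$. This forces the tensor product to be simple over $\g_n$.

The construction of the module is not new in spirit. The homomorphism is the classical action by vector fields on a big cell; see \cite[Theorem~1.3]{KS} for a formula of the same kind, and \cite{NS} for free fields in connection with truncated currents. Changing the Fock space on which the Weyl algebra acts is the idea behind Wakimoto modules \cite{Wa, FF} and their parabolic versions \cite[\S 6]{Fr}. It is closely related to twisted Verma modules \cite{AL, FK}. Our grading is modelled on the Kazhdan grading from the theory of $W$-algebras \cite{GG}. What we add is the observation that this grading shows the modules to be simple, for every highest weight and every $\p$.

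In Section~\ref{S:mult} we deduce Theorem~\ref{T:main} by comparing characters, as is done in \cite[\S 6.2]{CT} for $\lambda_n = 0$. We end by solving the recursion, which expresses the multiplicities through those of a single reductive Lie algebra.

\section{Preliminaries}
\label{S:prelims}

All vector spaces and tensor products are over $\C$.

\subsection{Roots and truncated currents}

Let $\g = \n^- \oplus \h \oplus \n^+$ be the triangular decomposition given by $\Phi^+$, and let $\fb = \h \oplus \n^+$. We write $\Phi$ for the root system, $W$ for the Weyl group, $\rho$ for half the sum of the positive roots, and $Q^+ := \Z_{\ge 0}\Phi^+$. Choose root vectors $e_\alpha$, for $\alpha \in \Phi$, such that $h_\alpha := [e_\alpha, e_{-\alpha}]$ is the coroot of $\alpha$.

For a subalgebra $\mathfrak{s} \subseteq \g$ we put $\mathfrak{s}_n := \mathfrak{s} \otimes \C[t]/(t^{n+1})$. We abbreviate $x \otimes t^i$ to $xt^i$, and identify $\mathfrak{s}$ with $\mathfrak{s}t^0$. The entries of $\lambda \in \h_n^*$ are given by $\lambda_i(h) = \lambda(ht^i)$.

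The centraliser $\fl = \g^{\lambda_n}$ has root system
\[
\Phi_\fl = \{\alpha \in \Phi \mid \lambda_n(h_\alpha) = 0\},
\]
and $\Phi = \Psi \sqcup \Phi_\fl \sqcup (-\Psi)$. We extend $\lambda_n$ to $\fl$ by zero on the root spaces. It then vanishes on $[\fl,\fl]$. With $\Phi_\fl^+ := \Phi_\fl \cap \Phi^+$, the partition function is defined by
\begin{equation}
\label{e:kostant}
\sum_{\gamma} p_\fl(\gamma) e^{-\gamma} = \prod_{\beta \in \Phi_\fl^+} (1 - e^{-\beta})^{-1}.
\end{equation}

\subsection{Highest weight modules and multiplicities}
\label{ss:hw}

The Verma module is $M_\lambda := U(\g_n) \otimes_{U(\fb_n)} \C_\lambda$, where $\h_n$ acts on $\C_\lambda$ by $\lambda$ and $\n_n^+$ acts by zero. Weight spaces $M^\mu$ and characters $\ch M = \sum_\mu (\dim M^\mu) e^\mu$ always refer to the action of $\h$. By the PBW theorem,
\begin{equation}
\label{e:verma}
\ch M_\lambda = e^{\lambda_0} \prod_{\beta \in \Phi^+} (1 - e^{-\beta})^{-(n+1)}.
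\end{equation}
The $\lambda_0$-weight space is a line which generates $M_\lambda$, so there is a unique simple quotient $L_\lambda$.

For $i \ge 1$ the operator $\ad(ht^i)$ is locally nilpotent on $U(\g_n)$, and so $ht^i - \lambda_i(h)$ is locally nilpotent on $M_\lambda$. Hence $L_\nu$ can be a subquotient of $M_\lambda$ only if $\nu \in \lambda - Q^+$, a condition which includes $\nu_{\ge 1} = \lambda_{\ge 1}$. Each $\ch L_\nu$ is $e^{\nu_0}$ plus terms of lower weight. By induction on the height of $\lambda_0 - \nu_0$, there are therefore unique integers $[M_\lambda : L_\nu]$ such that
\begin{equation}
\label{e:defmult}
\ch M_\lambda = \sum_{\nu \in \lambda - Q^+} [M_\lambda : L_\nu] \ch L_\nu .
\end{equation}
For all other $\nu$ we set $[M_\lambda : L_\nu] = 0$. These are the \emph{composition multiplicities} of \cite[\S 6.1]{CT}, which are defined by the same identity. For $n=0$ they are the usual Jordan--H\"older multiplicities.

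All of this applies equally to $\fl_m$ with the positive roots $\Phi_\fl^+$. We write $M_\mu(\fl_m)$ and $L_\mu(\fl_m)$ for the corresponding modules.

\section{Fock Modules}
\label{S:fock}

In this section we prove Theorem~\ref{T:character}. We keep $\lambda$, $\fl$, $\fr$ and $\sigma$ as in the introduction, and write $\g = \fr^- \oplus \fl \oplus \fr$, where $\fr^-$ has roots $-\Psi$.

\subsection{A realisation by differential operators}

Let $q_{\alpha,i}$, for $\alpha \in \Psi$ and $0 \le i \le n$, be the linear coordinates on $\fr_n$, so that
\[
q := \sum_{\alpha, i} q_{\alpha,i}\, e_\alpha t^i
\]
is the generic element of $\fr_n$. Write $\C[q]$ for the polynomial ring in these coordinates. Let $D$ be the Weyl algebra generated by the $q_{\alpha,i}$ and the $\partial_{\alpha,i} := \partial/\partial q_{\alpha,i}$, and put $A := D \otimes U(\fl_n)$.

For $y \in \C[q] \otimes \g_n$, let $y_\fl \in \C[q] \otimes \fl_n \subseteq A$ and $y_\fr \in \C[q] \otimes \fr_n$ be its components. Define $\partial : \C[q] \otimes \fr_n \to D$ by $f \otimes e_\alpha t^i \mapsto f \partial_{\alpha,i}$. For $x \in \g_n$ we set
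\begin{equation}
\label{e:pi}
\pi(x) := \big(e^{\ad q} x\big)_\fl + \partial \Big( \frac{\ad q}{e^{\ad q} - 1} \big(e^{\ad q} x\big)_\fr \Big) \in A.
\end{equation}
The power series terminate because $\ad q$ is nilpotent.

\begin{lemma}
\label{L:hom}
The map $\pi : \g_n \to A$ is a homomorphism of Lie algebras.
\end{lemma}

\begin{proof}
Let $R^-, L, R \subseteq G$ be the connected subgroups with Lie algebras $\fr^-, \fl, \fr$, and let $J_n$ denote passage to $\C[t]/(t^{n+1})$-points. Multiplication identifies $R^- \times L \times R$ with an open subset of $G$, and $\exp : \fr \to R$ is an isomorphism of varieties. So $(u,l,q) \mapsto u\,l\,e^q$ identifies $J_nR^- \times J_nL \times \fr_n$ with an open subset of $J_nG$.

The Lie algebra $\g_n$ acts on functions on this open set by the left invariant vector fields $(xf)(g) = \frac{d}{ds} f(g e^{sx})|_{s=0}$. These commute with left translation by $J_nR^-$, so they preserve the space $\C[q] \otimes \C[J_nL]$ of functions which do not depend on $u$. The algebra $A$ also acts on this space, with $U(\fl_n)$ acting by left invariant differential operators. This action is faithful, since each tensor factor acts faithfully. It therefore suffices to show that $x$ acts as $\pi(x)$.

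Write $e^{\ad q} x = a + b + c$ with $a \in \fr_n^-$, $b \in \fl_n$ and $c \in \fr_n$. To first order in $s$ we have
\[
u\, l\, e^q e^{sx} = u\, l\, e^{sa} e^{sb} e^{sc} e^q = \big(u\, e^{s \Ad(l) a}\big) \big(l\, e^{sb}\big) \exp\Big(q + s\, \frac{\ad q}{e^{\ad q} - 1}\, c\Big),
\]
where the last step uses $\frac{d}{ds}(e^{q+sy} e^{-q})|_{s=0} = \frac{e^{\ad q} - 1}{\ad q}\, y$. The first factor lies in $J_nR^-$, and the other two give the two terms of \eqref{e:pi}.
\end{proof}

For $x \in \fl_n$ we have $(e^{\ad q}x)_\fl = x$ and $(e^{\ad q}x)_\fr = (e^{\ad q} - 1)x$. Thus \eqref{e:pi} becomes
\begin{equation}
\label{e:pilevi}
\pi(x) = x + \partial([q,x]) \qquad \text{for } x \in \fl_n.
\end{equation}

\subsection{Construction of the modules}

Let $F$ be the polynomial ring in variables $z_{\beta,i}$, where $\beta \in \Phi^+ \setminus \Phi_\fl^+$ and $0 \le i \le n$. For each such $\beta$ exactly one of $\pm\beta$ lies in $\Psi$. We make $F$ into a $D$-module, the \emph{Fock space}, by
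\[
\begin{array}{lll}
q_{\beta,i} \mapsto z_{\beta,i}, & \partial_{\beta,i} \mapsto \partial/\partial z_{\beta,i} & \text{ if } \beta \in \Psi, \vspace{3pt}\\
q_{-\beta,i} \mapsto -\partial/\partial z_{\beta,i}, \quad & \partial_{-\beta,i} \mapsto z_{\beta,i} & \text{ if } -\beta \in \Psi.
\end{array}
\]

Let $N$ be $L_{\bar\lambda + \sigma}(\fl_{n-1})$, pulled back to $\fl_n$ and tensored with the character $yt^i \mapsto \delta_{i,n} \lambda_n(y)$ of $\fl_n$. Then $N$ is a simple $\fl_n$-module with a highest weight vector $v_0$ of weight $\lambda + \sigma$. For every $y \in \fl$, the element $yt^n$ acts on $N$ by the scalar $\lambda_n(y)$.

The $A$-module
\[
V := F \otimes N
\]
is simple. Indeed, by differentiating in the $z_{\beta,i}$ we can take any nonzero vector to a nonzero vector of $1 \otimes N$, and such a vector generates $V$. We regard $V$ as a $\g_n$-module through $\pi$.

\begin{lemma}
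\label{L:weights}
We have $\ch V = K \cdot \ch L_{\bar\lambda + \sigma}(\fl_{n-1})$, and $1 \otimes v_0$ is a highest weight vector of weight $\lambda$.
\end{lemma}

\begin{proof}
For $h \in \h$, formula \eqref{e:pilevi} reads
\[
\pi(ht^k) = ht^k - \sum_{\alpha \in \Psi} \sum_{i=0}^{n-k} \alpha(h)\, q_{\alpha,i} \partial_{\alpha,i+k}.
\]
On $F$, the operator $-\alpha(h) q_{\alpha,i}\partial_{\alpha,i+k}$ is
\[
-\beta(h)\, z_{\beta,i} \frac{\partial}{\partial z_{\beta,i+k}} \ \text{ if } \alpha = \beta \in \Phi^+, \qquad
-\beta(h) \Big( z_{\beta,i+k} \frac{\partial}{\partial z_{\beta,i}} + \delta_{k,0} \Big) \ \text{ if } -\alpha = \beta \in \Phi^+.
\]
Taking $k=0$, we see that $\h$ acts on $V$ as on a tensor product in which $1 \in F$ has weight $-\sigma$ and each $z_{\beta,i}$ lowers weights by $\beta$. This gives the character. The same formulas, for all $k$, show that $\h_n$ acts on $1 \otimes v_0$ by $\lambda$. Finally, all weights of $V$ lie in $\lambda_0 - Q^+$, so $\n_n^+$ kills $1 \otimes v_0$.
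\end{proof}

\subsection{Leading terms and simplicity}

We grade $A$ by
\[
\deg q_{\alpha,i} = 2i - n, \qquad \deg \partial_{\alpha,i} = n - 2i, \qquad \deg U(\fl_n) = 0.
\]
Give $z_{\beta,i}$ the degree of the generator of $D$ which acts as multiplication by it, and place $N$ in degree zero. Then $V$ is a graded $A$-module, and each weight space of $V$ is a finite dimensional graded subspace.

\begin{lemma}
\label{L:leading}
Let $\alpha \in \Psi$, $y \in \fl$ and $0 \le k \le n$. As operators on $V$,
\begin{align*}
\pi(e_\alpha t^k) &= \partial_{\alpha,k} + (\text{terms of degree} < n-2k),\\
\pi(e_{-\alpha} t^k) &= \lambda_n(h_\alpha)\, q_{\alpha,n-k} + (\text{terms of degree} < n-2k),\\
\pi(y t^k) &= yt^k + d + (\text{terms of degree} < 0),
\end{align*}
where $d \in D$ has degree zero and depends on $y$ and $k$.
\end{lemma}

\begin{proof}
Each application of $\ad q$ contributes a factor $q_{\beta,i}$ and raises the power of $t$ by $i$. So for $x \in \g$, the element $\pi(xt^k)$ is a linear combination of terms of two types:
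\[
\begin{array}{cll}
\text{(I)} & q_{\beta_1,i_1} \cdots q_{\beta_m,i_m} \otimes y' t^j \text{ with } y' \in \fl, \quad & \text{of degree } 2j - 2k - mn, \vspace{3pt}\\
\text{(II)} & q_{\beta_1,i_1} \cdots q_{\beta_m,i_m}\, \partial_{\beta,j}, & \text{of degree } n - 2k - mn.
\end{array}
\]
In both cases $m \ge 0$ and $j = k + i_1 + \dots + i_m \le n$.

Let $x = e_{\pm\alpha}$. Then there is no term of type (I) with $m=0$. Since $n>0$, every term has degree at most $n - 2k$. Equality holds only in type (I) with $m=1$ and $j=n$, and in type (II) with $m=0$.

For $x = e_\alpha$ there are no terms of type (I) at all, and the part of type (II) with $m=0$ is $\partial_{\alpha,k}$. For $x = e_{-\alpha}$ there is no term of type (II) with $m=0$, so the component of degree $n-2k$ is
\[
\sum_{\beta \in \Psi} q_{\beta,n-k} \otimes [e_\beta, e_{-\alpha}]_\fl\, t^n .
\]
Here $[e_\beta, e_{-\alpha}]_\fl\, t^n$ acts on $N$ by the scalar $\lambda_n([e_\beta, e_{-\alpha}]_\fl) = \delta_{\alpha,\beta}\, \lambda_n(h_\alpha)$. This proves the first two formulas.

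The third follows from \eqref{e:pilevi}, since $\partial([q, yt^k])$ is of type (II) with $m=1$, and so has degree $-2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:character}]
By Lemma~\ref{L:weights} it suffices to show that $V$ is a simple $\g_n$-module, for then $V \cong L_\lambda$.

Let $S = \bigoplus_\mu S^\mu$ be a nonzero submodule. For $0 \ne v \in V$, let $\hat v$ be the nonzero homogeneous component of $v$ of largest degree. Let $\hat S \subseteq V$ be the span of the $\hat v$, as $v$ runs over the nonzero weight vectors of $S$. Then $\hat S \cap V^\mu$ is the associated graded space of $S^\mu$ for the filtration by degree, so
\begin{equation}
\label{e:dims}
\dim (\hat S \cap V^\mu) = \dim S^\mu \qquad \text{for all } \mu.
\end{equation}

Let $x$ be a root vector or an element of $\h$, and let $a$ be the homogeneous leading part of $\pi(xt^k)$ displayed in Lemma~\ref{L:leading}. If $v$ is a nonzero weight vector of $S$, then $a \hat v$ is either zero or the top component of the weight vector $\pi(xt^k) v \in S$. Hence $a \hat S \subseteq \hat S$.

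Now $\lambda_n(h_\alpha) \ne 0$ for every $\alpha \in \Psi$. The first two formulas of Lemma~\ref{L:leading} thus show that $\hat S$ is stable under $D$. The third then shows that it is stable under $\fl_n \subseteq A$. So $\hat S$ is a nonzero submodule of the simple $A$-module $V$. It follows that $\hat S = V$, and \eqref{e:dims} gives $S = V$.
\end{proof}

\section{Composition Multiplicities}
\label{S:mult}

\subsection{Reduction to the Levi subalgebra}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The vanishing statement was noted in Section~\ref{ss:hw}. By \eqref{e:kostant}, and by \eqref{e:verma} applied to both $\g_n$ and $\fl_{n-1}$,
\[
\ch M_\lambda = K \cdot e^{\lambda_0 + \sigma} \prod_{\beta \in \Phi_\fl^+} (1 - e^{-\beta})^{-(n+1)} = K \sum_\gamma p_\fl(\gamma) \ch M_{\bar\lambda + \sigma - \gamma}(\fl_{n-1}).
\]
Expand each character on the right using \eqref{e:defmult} for $\fl_{n-1}$. The simple modules which occur have the form $L_{\bar\nu + \sigma}(\fl_{n-1})$ with $\nu \in \lambda - Q^+$, and each occurs for only finitely many $\gamma$. Since $\nu_n = \lambda_n$, Theorem~\ref{T:character} applies to $\nu$ with the same $\fl$, $\sigma$ and $K$. It gives $K \cdot \ch L_{\bar\nu + \sigma}(\fl_{n-1}) = \ch L_\nu$, and therefore
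\[
\ch M_\lambda = \sum_{\nu \in \lambda - Q^+} \Big( \sum_\gamma p_\fl(\gamma) \big[M_{\bar\lambda + \sigma - \gamma}(\fl_{n-1}) : L_{\bar\nu + \sigma}(\fl_{n-1})\big] \Big) \ch L_\nu .
\]
Uniqueness in \eqref{e:defmult} yields \eqref{e:main} for $\nu \in \lambda - Q^+$. For any other $\nu$ with $\nu_{\ge 1} = \lambda_{\ge 1}$, both sides of \eqref{e:main} are zero.
\end{proof}

\subsection{The formula in terms of the Weyl group}

Let $W$ act on $\h_n^*$ entry by entry, and put
\[
w \bullet \lambda := w\big(\lambda + (n+1)\rho\big) - (n+1)\rho .
\]
A Levi subalgebra $\fl' \supseteq \h$ is \emph{standard} if $\fl' + \fb$ is a parabolic subalgebra with Levi factor $\fl'$.

\begin{corollary}
\label{C:weyl}
Let $\lambda, \nu \in \h_n^*$ satisfy $\lambda_{\ge 1} = \nu_{\ge 1}$, and let $w \in W$ be such that
\begin{enumerate}
\item[(a)] $\fl' := \g^{w\lambda_n}$ is a standard Levi subalgebra;
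\item[(b)] $w\Phi_\fl^+ \subseteq \Phi^+$.
\end{enumerate}
Then
\begin{equation}
\label{e:weyl}
[M_\lambda : L_\nu] = [M_{w \bullet \lambda} : L_{w \bullet \nu}] = \sum_{\gamma \in \Z_{\ge 0}\Phi_{\fl'}^+} p_{\fl'}(\gamma) \big[M_{\overline{w \bullet \lambda} - \gamma}(\fl'_{n-1}) : L_{\overline{w \bullet \nu}}(\fl'_{n-1})\big].
\end{equation}
\end{corollary}

\begin{proof}
First apply Theorem~\ref{T:main} to $w \bullet \lambda$ and the parabolic $\p' := \fl' + \fb$. The shift \eqref{e:sigma} is zero, and we get the second equality.

Now apply it to $\lambda$ and $\p := w^{-1}\p'$. By (b), the set $\Phi^+ \cap (-\Psi)$ consists of all the positive roots which $w$ makes negative. Hence $\sigma = (n+1)(\rho - w^{-1}\rho)$, so that $w(\lambda + \sigma) = w \bullet \lambda$ and $w(\nu + \sigma) = w \bullet \nu$. A representative of $w$ in $G$ gives an isomorphism $\fl \to \fl'$ which preserves $\h$ and, by (b), carries $\Phi_\fl^+$ onto $\Phi_{\fl'}^+$. It identifies the sum in \eqref{e:main}, term by term, with the sum in \eqref{e:weyl}.
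\end{proof}

Such a $w$ always exists: for any choice of $\p$, take the element which sends the positive system $\Phi_\fl^+ \cup \Psi$ to $\Phi^+$. Moreover, if $w = s_{\alpha_k} \cdots s_{\alpha_1}$ is a reduced expression, then the positive roots made negative by $w$ are the $s_{\alpha_1} \cdots s_{\alpha_{i-1}} \alpha_i$. So (b) says that $(s_{\alpha_{i-1}} \cdots s_{\alpha_1} \lambda_n)(h_{\alpha_i}) \ne 0$ for all $i$, which is the hypothesis of \cite[Corollary~6.8]{CT}.

\begin{remark}
\label{R:corrections}
Formula \eqref{e:weyl} differs in two respects from the one printed in the arXiv version of \cite[Corollary~6.8]{CT}. Both changes are necessary.

(1) The sum there is written over $\Z_{\ge 0}\Phi^+$, and it must be restricted to the Levi subalgebra. For $\g = \fsl_2$ and $\lambda_n \neq 0$ the module $M_\lambda$ is simple, whereas the unrestricted sum would give $[M_\lambda : L_{\lambda - \alpha}] = 1$ for the positive root $\alpha$.

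(2) The action of $W$ there is shifted by $n\rho$ instead of $(n+1)\rho$. The weight computation for twisting functors in \cite[\S 5.1]{CT} agrees with $(n+1)\rho$, and here is an independent check. Take $\g = \fsl_3$ and $n=1$, with simple roots $\alpha, \beta$. Let $\lambda_1(h_\alpha) = -\lambda_1(h_\beta) = c \ne 0$, and put $a = \lambda_0(h_\alpha)$ and $b = \lambda_0(h_\beta)$. Formula \eqref{e:weyl} says that $[M_\lambda : L_{\lambda - \alpha - \beta}]$ is $2$ if $a + b = -2$, and is $1$ otherwise. The shift $n\rho$ would place the jump at $a+b=-1$.

The maximal submodule of $M_\lambda$ is zero in weights $\lambda_0 - \alpha$ and $\lambda_0 - \beta$. So the multiplicity is the dimension of the space of vectors of weight $\lambda_0 - \alpha - \beta$ killed by $\n_1^+$. If $v$ is the highest weight vector, then applying $E_{12}t^k$ and $E_{23}t^k$, for $k = 0,1$, shows that
\[
\Big( r E_{31} + s E_{31}t + \sum_{i,j \in \{0,1\}} u_{ij} (E_{21}t^i)(E_{32}t^j) \Big) v
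\]
is such a vector exactly when
\[
u_{00} = 0, \qquad c u_{01} = c u_{10} = r, \qquad s = c u_{11} - b u_{10}, \qquad (a+b+2) r = 0.
\]
The jump is indeed at $a+b=-2$.
\end{remark}

\subsection{Solving the recursion}

For $\beta \in \Phi^+$, let $d_\beta$ be the largest $i \ge 1$ with $\lambda_i(h_\beta) \ne 0$, and let $d_\beta = 0$ if there is no such $i$. The Levi subalgebra $\fk := \g^{\lambda_1} \cap \dots \cap \g^{\lambda_n}$ has positive roots $\{\beta \mid d_\beta = 0\}$. Define $\tau \in \h^*$ and integers $P(\gamma) \ge 0$ by
\[
\tau := \frac12 \sum_{d_\beta > 0} (d_\beta + 1) \beta, \qquad \sum_{\gamma \in Q^+} P(\gamma) e^{-\gamma} := \prod_{\beta \in \Phi^+} (1 - e^{-\beta})^{-(n - d_\beta)}.
\]

\begin{corollary}
\label{C:closed}
For all $\lambda, \nu \in \h_n^*$ with $\lambda_{\ge 1} = \nu_{\ge 1}$ we have
\begin{align*}
\ch L_\lambda &= e^{-\tau} \ch L_{\lambda_0 + \tau}(\fk) \prod_{d_\beta > 0} (1 - e^{-\beta})^{-(d_\beta + 1)},\\
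[M_\lambda : L_\nu] &= \sum_{\gamma \in Q^+} P(\gamma) \big[M_{\lambda_0 + \tau - \gamma}(\fk) : L_{\nu_0 + \tau}(\fk)\big].
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:character} at the levels $i = n, n-1, \dots, 1$ in turn. This gives the first formula with $\tau$ replaced by the sum of the $n$ shifts. If $\Psi_i$ is the set of roots of the nilradical chosen at level $i$, then the shift at that level is
\[
\frac{i+1}{2} \Big( \sum_{d_\beta = i} \beta - \sum_{\alpha \in \Psi_i} \alpha \Big).
\]
The second sum is the trace of $\h$ on that nilradical. As the nilradical is a $\fk$-module, this sum extends to a character of $\fk$. Adding a character of $\fk$ to $\tau$ does not change $e^{-\tau} \ch L_{\lambda_0 + \tau}(\fk)$, so the first formula follows.

By \eqref{e:verma},
\[
\ch M_\lambda = e^{-\tau} \prod_{d_\beta > 0} (1 - e^{-\beta})^{-(d_\beta + 1)} \sum_{\gamma \in Q^+} P(\gamma) \ch M_{\lambda_0 + \tau - \gamma}(\fk).
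\]
The second formula now follows from the first, exactly as in the proof of Theorem~\ref{T:main}.
\end{proof}

The multiplicities for the reductive Lie algebra $\fk$ are given by values at $1$ of Kazhdan--Lusztig polynomials (see \cite[Chapter~8]{H}). Corollary~\ref{C:closed} thus makes explicit the conclusion of \cite{CT} that each $[M_\lambda : L_\nu]$ is a non-negative integral combination of such values.

\end{document}
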